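\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Fixed Point Sets and Euler Characteristics: \\ A Proof by Trading Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sub}{\subset}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\mathbb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group whose order is not a prime power. Cappell, Weinberger and Yan proved that Euler characteristics decide which finite complexes are the fixed sets of finite $G$-complexes pseudo-equivalent to a given one. Their proof applies a relative form of Oliver's theorem on contractible $G$-complexes over every fixed cell. We give a short proof that uses only one equivariant map of degree zero and elementary operations on cells. Oliver's theorem is not assumed, and follows as a special case, without any use of projective modules or finiteness obstructions.
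\end{abstract}

\section{Introduction}

The fixed sets of finite group actions on finite contractible complexes have been understood since the work of L. Jones \cite{jones} and R. Oliver \cite{oliver}. For groups whose order is not a prime power, S. Cappell, S. Weinberger and M. Yan \cite{cwy} passed from contractible complexes to arbitrary finite homotopy types, and found that Euler characteristics remain the only obstruction. Their theorem has since been applied to smooth actions \cite{pp}. The purpose of this paper is to prove it from first principles.

We first fix the terminology. Throughout, $G$ is a finite group whose order has at least two prime divisors. A {\em $G$-complex} is a finite, possibly empty, $G$-CW-complex, and a {\em complex} is one with trivial action. A {\em pseudo-equivalence} is a $G$-map of $G$-complexes that is a homotopy equivalence when the actions are forgotten. The word contractible also ignores the action.

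Consider the integers $\chi(Z^G)-1$, for all contractible $G$-complexes $Z$. Unreduced suspension of $Z$ changes the sign of the integer. Double suspension therefore preserves it, and makes $Z^G$ non-empty and connected. A wedge at fixed vertices adds the integers. Hence they form a subgroup $n_G{\bb Z}$ of ${\bb Z}$, with $n_G\ge 0$. This is the definition of the {\em Oliver number} $n_G$, and we use nothing else about it. Congruence mod $0$ means equality.

\begin{theorem*}[Oliver \cite{oliver}]
The fixed sets of contractible $G$-complexes are exactly the complexes $F$ with $\chi(F)\equiv 1$ {\rm mod} $n_G$.
\end{theorem*}

The generalization is best stated in terms of maps.

\begin{definition*}
A $G$-map $f\colon F\to Y$ from a complex to a $G$-complex is {\em extendable} if there is a pseudo-equivalence $g\colon X\to Y$ with $X^G=F$ and $g|_F=f$. For a component $C$ of $Y^G$, we write $F_C=f^{-1}(C)$.
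\end{definition*}

The main theorem is \cite[Theorem 6]{cwy}. Any of the $F_C$ may be empty, and $Y$ need not be connected.

\begin{theorem}\label{local}
Let $f\colon F\to Y$ be a $G$-map from a complex to a $G$-complex. If $\chi(F_C)\equiv\chi(C)$ {\rm mod} $n_G$ for all components $C$ of $Y^G$, then $f$ is extendable.
\end{theorem}

When $Y^G$ has one component, this gives \cite[Theorem 2]{cwy}, which is Oliver's theorem if $Y$ is a point.

\begin{theorem}\label{connected}
Let $Y$ be a $G$-complex such that $Y^G$ is non-empty and connected. For a complex $F$, the following are equivalent.
\begin{enumerate}
\item $\chi(F)\equiv\chi(Y^G)$ {\rm mod} $n_G$.
\item There is a pseudo-equivalence $X\to Y$ with $X^G=F$.
\item Some $G$-complex $X$ with $X^G=F$ is joined to $Y$ by a zig-zag of pseudo-equivalences.
\end{enumerate}
\end{theorem}

When $Y^G$ has several components, the congruences in Theorem \ref{local} are not always necessary. The exact criterion is \cite[Theorem 5]{cwy}.

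\begin{theorem}\label{obstruct}
Each $G$-complex $Y$ determines a subgroup $N_Y\sub{\bb Z}^{\pi_0Y^G}$ with the following property. A $G$-map $f\colon F\to Y$ from a complex is extendable exactly when the vector $\nu(f)=(\chi(F_C)-\chi(C))_C$ belongs to $N_Y$.
\end{theorem}

The proof of Theorem \ref{local} in \cite{cwy} has four stages. It redistributes the Euler characteristic of $F$ over the cells of $Y^G$, applies a relative form of Oliver's theorem \cite{oliver,oliver2} over each cell, reattaches the rest of $Y$ by iterated joins and obstruction theory, and finally treats the empty $F_C$. Oliver's theorem in turn rests on resolving functions and an obstruction in $\tilde{K}_0({\bb Z}G)$. Hambleton and Yal\c{c}\i n \cite{hy} recast that argument in the $K$-theory of the orbit category. For earlier work on related extension problems, see Oliver and Petrie \cite{op} and Morimoto and Iizuka \cite{mi}.

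We instead keep $F$ unchanged, and let the target grow from $F$ to $Y$. Extendability survives the attachment of any non-fixed cell. It also survives the simultaneous attachment of two fixed cells of adjacent dimensions. So we attach each fixed cell together with a spare sphere, and the Euler characteristic condition lets us cancel the spare spheres in pairs at the end.

Several ingredients are borrowed. The homotopy circle without fixed points in Lemma \ref{circle} is that of \cite[Lemmas 11 and 12]{cwy}, and we include a full proof. The degree zero maps behind it go back to Conner and Floyd \cite{cf}; see also Bartsch \cite{bartsch}. In the original proof of Theorem \ref{local}, this circle serves only for empty $F_C$. Our main observation is that it can replace Oliver's theory altogether. The construction in Lemma \ref{nonfixed} is a fiberwise join, akin to the cell-wise joins of \cite{cwy}, but an explicit lift takes the place of the connectivity argument. Trading a cell for one two dimensions higher is J. H. C. Whitehead's device from simple homotopy theory \cite{cohen}, and using a circle to pair cells of adjacent dimensions is the idea of Asimov's round handles \cite{asimov}. We do not revisit the computation of $n_G$, or the results of \cite{cwy} on ANRs, aspherical manifolds and traces.

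Section \ref{attach} establishes the two ways of attaching cells. Section \ref{trade} proves Theorems \ref{local} and \ref{connected}. Section \ref{obstruction} deduces Theorem \ref{obstruct} by the formal argument of \cite{cwy}.

\section{Attachment of Cells}
\label{attach}

We use the equivariant homotopy extension property and equivariant cellular approximation \cite[Chapter II]{td}. We also use the ordinary gluing lemma: a map between two diagrams of the form $A\leftarrow Q\sub Z$, with $(Z,Q)$ a CW-pair, that is a homotopy equivalence on each of the three spaces induces a homotopy equivalence of the pushouts.

By homotopy extension, the extendability of $f$ depends only on its $G$-homotopy class. So we may take $f$ and its extension to be cellular. Moreover, an extendable map followed by a pseudo-equivalence is extendable. We use these two facts without further comment.

The assumption on the order of $G$ enters only through the first lemma.

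\begin{lemma}\label{circle}
There is a pseudo-equivalence $T\to S^1$, where $T^G=\emptyset$ and the action on $S^1$ is trivial.
\end{lemma}

\begin{proof}
Let $S$ be the unit sphere in the space of functions $G\to{\bb C}$ with sum zero. Left translation acts on $S$ by orientation preserving isometries, and $S^G=\emptyset$. We construct a $G$-map $h\colon S\to S$ of degree $0$.

Choose one Sylow subgroup $P_i$ for each prime dividing $|G|$. The indices have no common factor, so there are integers $a_i$ with
\[
1+\sum a_i[G:P_i]=0.
\]
Since $P_i\ne G$, the indicator function of $P_i$ is not constant. Subtracting its mean and normalizing gives a point $x_i\in S$ with isotropy group $P_i$. Choose $\epsilon>0$ so that the closed geodesic balls of radius $2\epsilon$ about the points of the distinct orbits $Gx_i$ are disjoint. In each ball, collapse the concentric $\epsilon$-ball to the center, and stretch the remaining shell radially. This gives a $G$-map $c\colon S\to S$ of degree $1$.

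Let $B_i$ be the $\epsilon$-ball about $x_i$. The formula $\exp_{x_i}(v)\mapsto-\exp_{x_i}(\pi v/\epsilon)$ defines a $P_i$-map $(B_i,\pa B_i)\to(S,x_i)$ of degree $1$. Now $S$ is the join of the unit circle in ${\bb C}x_i$, which $P_i$ fixes, and the unit sphere in the orthogonal complement. Composing with the join of $zx_i\mapsto z^{a_i}x_i$ and the identity, we get a $P_i$-map $u_i\colon(B_i,\pa B_i)\to(S,x_i)$ of degree $a_i$. Put
\[
h(\gamma y)=\gamma u_i(y)\quad\text{for }\gamma\in G,\; y\in B_i,
\]
and $h=c$ elsewhere. This is a well defined $G$-map, and it is continuous because both formulas send $\gamma\pa B_i$ to $\gamma x_i$. Each of the $[G:P_i]$ translates of $B_i$ adds $a_i$ to the degree of $c$. Thus $h$ has degree $0$, and is non-equivariantly null-homotopic.

Triangulate $S$ equivariantly, make $h$ cellular, and let $T\to S^1$ be the mapping torus of $h$ with its projection. Then $T^G=\emptyset$. The pullback of ${\bb R}\to S^1$ to $T$ is the two-sided mapping telescope of $h$. It is contractible, since every finite segment deforms into a copy of $S$, which contracts in the next cylinder. Therefore $T\to S^1$ is a homotopy equivalence.
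\end{proof}

Next we attach non-fixed cells. The attaching map need not lift to a given extension, so we enlarge the extension in a way that provides a lift.

\begin{lemma}\label{nonfixed}
Let $A$ be a $G$-subcomplex of $B$ with $A^G=B^G$. If $F\to A$ is extendable, then so is $F\to B$.
\end{lemma}

\begin{proof}
By induction, we may assume $B=A\cup_{\varphi}(O\times D^k)$, where $O=G/H$, $H\ne G$, and $\varphi\colon O\times S^{k-1}\to A$ is the attaching map. Let $g\colon X\to A$ be a cellular pseudo-equivalence extending $F\to A$, with $X^G=F$. Using diagonal actions, form the double mapping cylinder $M$ of
\[
X\xleftarrow{\;\text{proj}\;}O\times X\xrightarrow{\;1\times g\;}O\times A.
\]
Since $M-X$ maps equivariantly to $O$, we have $M^G=F$. Let $r\colon M\to A$ be the $G$-map that is $g$ on $X$, is the projection on $O\times A$, and is constant along the lines of the cylinder.

Non-equivariantly, $M$ consists of $|O|$ copies of the mapping cylinder of $g$, glued along $X$. Each copy deformation retracts to $X$, because $g$ is a homotopy equivalence. Hence $r$ is a pseudo-equivalence.

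The $G$-map
\[
\tilde{\varphi}\colon O\times S^{k-1}\to O\times A\sub M,\qquad
\tilde{\varphi}(o,s)=(o,\varphi(o,s)),
\]
lands in the $(k-1)$-skeleton and satisfies $r\tilde{\varphi}=\varphi$. So $X'=M\cup_{\tilde{\varphi}}(O\times D^k)$ is a $G$-complex with fixed set $F$. By the gluing lemma, $r\cup 1\colon X'\to B$ is a pseudo-equivalence.
\end{proof}

Fixed cells are attached two at a time. We give each sphere the cell structure consisting of its base point and one other cell.

\begin{lemma}\label{pair}
Let $A$ be a $G$-complex, $k\ge 1$, and $\varphi\colon S^{k-1}\vee S^k\to A^G$ a cellular map. If $F\to A$ is extendable, then so is
\[
F\to A\cup_{\varphi}(D^k\vee D^{k+1}),
\]
where $G$ fixes the two new cells.
\end{lemma}

\begin{proof}
The mapping cone of $T\to S^1$ is a contractible $G$-complex. Its fixed set consists of the cone point and the circle. With the base point on the circle, this is $S^0\vee S^1$. The $(k-1)$-fold reduced suspension of the mapping cone is therefore a contractible $G$-complex $Z$ with $Z^G=S^{k-1}\vee S^k$.

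The $G$-complex $A\cup_{\varphi}Z$ has the same fixed set as $A$. By Lemma \ref{nonfixed}, $F\to A\cup_{\varphi}Z$ is extendable. Since $D^k\vee D^{k+1}$ is contractible, the inclusion $Z^G\sub D^k\vee D^{k+1}$ extends over the complex $Z/G$. This gives a $G$-map $Z\to D^k\vee D^{k+1}$ of contractible spaces that is the identity on $Z^G$. By the gluing lemma, it induces a pseudo-equivalence $A\cup_{\varphi}Z\to A\cup_{\varphi}(D^k\vee D^{k+1})$.
\end{proof}

\section{Trading of Fixed Cells}
\label{trade}

We first treat a connected target with trivial action, under the assumption that the Euler characteristics are equal.

\begin{lemma}\label{equal}
Let $f\colon F\to Y$ be a map of complexes, with $Y$ non-empty and connected. If $\chi(F)=\chi(Y)$, then $f$ is extendable.
\end{lemma}

\begin{proof}
Let $A=F$ if $F\ne\emptyset$, and $A=S^1$ if $F=\emptyset$. Then $F\to A$ is extendable, by the identity map or by Lemma \ref{circle}. In both cases $\chi(A)=\chi(Y)$, and $f$ factors through a map $A\to Y$. Replacing $Y$ by the mapping cylinder, we may assume that $A$ is a non-empty subcomplex of $Y$.

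If $A$ misses a vertex of $Y$, then some edge has exactly one end in $A$, and adding that edge to $A$ is a homotopy equivalence. So we may assume that $Y$ is obtained from $A$ by attaching cells of dimensions $1\le k_1\le\dots\le k_l$. After changing $Y$ by a homotopy equivalence rel $A$, each attaching map sends the base point to a vertex.

Attach these cells in order. Together with the $i$-th cell, attach a cell of dimension $k_i+1$ by the constant map to the corresponding vertex. Lemma \ref{pair} applies at each step, and the result is $Y$ with $l$ spheres wedged on. Sliding the spheres to a single vertex is a homotopy equivalence rel $Y$. Therefore
\[
F\xrightarrow{\;f\;}Y\sub Y\vee S^{k_1+1}\vee\dots\vee S^{k_l+1}
\]
is extendable.

Since $\sum(-1)^{k_i}=\chi(Y)-\chi(A)=0$, the spheres can be matched in pairs $S^m,S^n$, with $n-m$ positive and odd. For such a pair, apply Lemma \ref{pair} with $k=m+1$, choosing the map $\varphi$ on $S^m\vee S^{m+1}$ as follows.
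\begin{enumerate}
\item If $n>m+1$, let $\varphi$ be the inclusion on $S^m$ and constant on $S^{m+1}$. This turns $S^m$ into $D^{m+1}\vee S^{m+2}$. After collapsing the disk, we have traded $S^m$ for $S^{m+2}$.
\item If $n=m+1$, let $\varphi$ be the inclusion of $S^m\vee S^n$. This turns both spheres into disks, which we collapse.
\end{enumerate}
Repeating the first move and then making the second removes the pair. Both moves preserve extendability, and neither changes $Y$ or $f$. Once all the pairs are removed, we conclude that $f$ is extendable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By the definition of $n_G$, for each component $C$ of $Y^G$ there is a contractible $G$-complex $Z_C$ with
\[
\chi(Z_C^G)-1=\chi(F_C)-\chi(C).
\]
After suspending twice, $Z_C^G$ is non-empty and connected. Form $Y'$ from $Y$ and all the $Z_C$ by identifying a vertex of $Z_C^G$ with a vertex of $C$. The components of $Y'^G$ are the complexes $C\vee Z_C^G$, and $\chi(C\vee Z_C^G)=\chi(F_C)$.

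By Lemma \ref{equal}, each $F_C\to C\vee Z_C^G$ is extendable, and hence so is their disjoint union $F\to Y'^G$. By Lemma \ref{nonfixed}, $F\to Y'$ is extendable. Collapsing each $Z_C$ to its wedge point is a pseudo-equivalence $Y'\to Y$, so $f$ is extendable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
Theorem \ref{local}, applied to any map $F\to Y^G$, shows that the first statement implies the second. The second implies the third. Finally, the mapping cone of a cellular pseudo-equivalence $X_1\to X_2$ is a contractible $G$-complex whose fixed set has Euler characteristic $1+\chi(X_2^G)-\chi(X_1^G)$. By the definition of $n_G$, we get $\chi(X_1^G)\equiv\chi(X_2^G)$ mod $n_G$. Applied to each arrow of a zig-zag, this shows that the third statement implies the first.
\end{proof}

\section{Obstruction Group}
\label{obstruction}

It remains to deduce Theorem \ref{obstruct}. We use the double mapping cylinder, following \cite[Section 5]{cwy}.

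\begin{proof}[Proof of Theorem \ref{obstruct}]
For a pseudo-equivalence $g\colon X\to Y$, put $X_C=X^G\cap g^{-1}(C)$ and $\nu(g)=(\chi(X_C)-\chi(C))_C$. Let $N_Y$ be the set of all such vectors. If $f$ is extendable, then $\nu(f)\in N_Y$ by definition.

Take $g$ cellular, and let $\bar{X}$ be the double mapping cylinder of $Y\xleftarrow{g}X\xrightarrow{g}Y$. It deformation retracts non-equivariantly to the first copy of $Y$, so the natural retraction $\bar{g}\colon\bar{X}\to Y$ is a pseudo-equivalence. We have
\begin{equation}\label{bar}
\bar{X}_C=C\cup(X_C\times[0,1])\cup C,
\end{equation}
and therefore $\nu(\bar{g})=-\nu(g)$. Given $g_1$ and $g_2$, gluing along the first copies of $Y$ gives a pseudo-equivalence $\bar{X}_1\cup_Y\bar{X}_2\to Y$ with vector $-\nu(g_1)-\nu(g_2)$. Since $N_Y$ also contains $\nu(\text{id})=0$, it is a subgroup.

Now suppose $\nu(f)=\nu(g)$ for a pseudo-equivalence $g$. Apply the construction twice to get $\bar{\bar{g}}\colon Y'\to Y$, with $\nu(\bar{\bar{g}})=\nu(f)$. As $\bar{X}_C$ is not empty, \eqref{bar} applied to $\bar{g}$ shows that $Y'_C$ is connected. So the $Y'_C$ are the components of $Y'^G$, and $\chi(Y'_C)=\chi(F_C)$. By Theorem \ref{local}, the map $F\to Y\sub Y'$ is extendable. Its composition with the retraction $\bar{\bar{g}}$ is $f$, so $f$ is extendable.
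\end{proof}

\end{document}
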